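\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\width}{width}

\begin{document}

\title[Transport maps between convex bodies]{On bi-Lipschitz transport maps\\ between arbitrary convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that any two isotropic convex bodies in $\R^d$ are related by a homeomorphism with constant Jacobian whose Lipschitz constant, like that of its inverse, is bounded by a polynomial in $d$. No smoothness or curvature is assumed, and in this generality the Brenier map is not even Lipschitz. Our map is built from the monotone transport between the $1/d$-concave densities $V^{-d}$ and $W^{-d}$, where $V$ and $W$ are the gauges of the two bodies. The main ingredient is a Hessian estimate for this transport that is linear in $d$ and holds for every convex target. For norms whose squares satisfy the two-sided hypotheses of Caffarelli's contraction theorem, the bounds are dimension-free.
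\end{abstract}

\maketitle

\section{Introduction}

Given two convex bodies $K$ and $L$ in $\R^d$, $d\geq2$, we look for a change of variables $S:K\to L$ that sends the uniform probability measure on $K$ to the one on $L$, i.e.,
\[
\frac{|S^{-1}(E)|}{|K|}=\frac{|E|}{|L|}\qquad\text{for every Borel set }E\subset L,
\]
and whose Lipschitz constant is controlled. Such a map carries isoperimetric and functional inequalities from $K$ to $L$, as well as lower bounds on all the Neumann eigenvalues \cite{Milman}. The natural candidate is the monotone transport of Brenier \cite{Brenier} and McCann \cite{McCann}. For densities $e^{-U_0}$ and $e^{-U_1}$ on the whole space with $D^2U_0\leq \Lambda_0\,\id$ and $D^2U_1\geq\Lambda_1\,\id$, $\Lambda_1>0$, Caffarelli's contraction theorem \cite{Caffarelli00} says that this map is $\sqrt{\Lambda_0/\Lambda_1}$-Lipschitz. Carlier, Figalli and Santambrogio \cite{CFS} obtained Lipschitz bounds for $1/d$-concave densities from the concavity of $\det^{1/d}$, and Ammari and Figalli \cite{AF} proved dimension-free estimates for a family interpolating between the two settings. Answering a question of Kolesnikov \cite{Kolesnikov}, Gw\'o\'zd\'z \cite{Gwozdz} showed that the monotone map from the Gaussian onto a convex body is Lipschitz with a constant depending only on the diameter.

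When the source is also a convex body, the picture changes. The monotone map is regular up to the boundary if both bodies are smooth and uniformly convex \cite{Caffarelli96,Urbas}, but it is not Lipschitz in general. By a theorem of Collins, Firester and Tong \cite{CFT}, it is never Lipschitz between polytopes with different numbers of vertices. Other bi-Lipschitz transport maps do exist, by Moser's method \cite{Moser,DM} (see also \cite{FP} and, for the ball and the cube, \cite{GHKR}). However, the radial map from $K$ to $L$ has a Jacobian that can oscillate by a factor exponential in $d$, and the Lipschitz bound for Moser's correction is exponential in this oscillation. In the spherical setting, Aryan, Han and Zhu \cite{AHZ} constructed contractions from the hemisphere onto its convex subsets. Their bound for the inverse map involves a ratio of volumes, which is again exponentially large in general. To our knowledge, no polynomial bi-Lipschitz bound has been available for general convex bodies. The purpose of this paper is to prove one.

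Assume that the origin is interior to $K$ and $L$, and let $V$ and $W$ be their gauges, so that $K=\{V\leq1\}$ and $L=\{W\leq1\}$. The densities $V^{-d}$ and $W^{-d}$ are $1/d$-concave. They are not covered by \cite{CFS}, since they have infinite mass and $V$ need not be semiconcave. On the other hand, they are invariant under dilations, so we can look for a $2$-homogeneous convex potential:
\begin{equation}\label{MA}
\det D^2\varphi=\frac{|L|}{|K|}\Big(\frac{W(\nabla\varphi)}{V}\Big)^{d}\qquad\text{in }\R^d\setminus\{0\}.
\end{equation}
By a \emph{solution} of \eqref{MA} we mean a function $\varphi=h^2/2$ that is smooth away from the origin and satisfies \eqref{MA}, where $h$ is the support function of a convex body containing $0$ in its interior. Our map will be
\begin{equation}\label{defS}
S(x):=\frac{V(x)}{W(\nabla\varphi(x))}\,\nabla\varphi(x),\qquad S(0):=0 .
\end{equation}

The key step is a bound on $D^2\varphi$ in which no second derivative of the data appears, and which is uniform over all targets. Throughout, $B_r$ is the closed Euclidean ball of radius $r$ centered at $0$, and $C,c>0$ are universal constants.

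\begin{thm}\label{thm:hess}
Let $K$ and $L$ be smooth convex bodies containing $0$ in their interiors, with $B_r\subset K\subset B_{\rho r}$ for some $r>0$ and $\rho\geq1$. Then every solution of \eqref{MA} satisfies
\[
D^2\varphi(x)\leq C\,d\,\rho\,\Big(\max_{\Sph}\varphi\Big)\,\id,\qquad\forall\,x\neq0 .
\]
\end{thm}

A convex body is \emph{isotropic} if its uniform probability measure is centered and has identity covariance. Every convex body has an isotropic affine image. Combining Theorem \ref{thm:hess} with pointwise bounds on $\varphi$, we obtain our main result.

\begin{thm}\label{thm:main}
Let $K$ and $L$ be isotropic convex bodies in $\R^d$. Then there is a positively $1$-homogeneous homeomorphism $S$ of $\R^d$ such that
\begin{equation}\label{transport}
S(K)=L,\qquad |S(E)|=\frac{|L|}{|K|}\,|E|\quad\text{for every Borel set }E\subset\R^d,
\end{equation}
and
\[
\Lip(S)\leq C\,d^{6},\qquad \Lip(S^{-1})\leq C\,d^{6}.
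\]
\end{thm}

In particular, every isotropic convex body is a polynomially bi-Lipschitz image of the cube by a map with constant Jacobian. Since $W\circ S=V$, the same map sends $\Phi(V)$ to $\Phi(W)$, after normalization, for every profile $\Phi\geq0$ making these functions integrable. Undoing the affine normalization gives the following statement, where $\width$ is the minimal width.

\begin{cor}\label{cor:main}
For any convex bodies $K,L\subset\R^d$ there is a homeomorphism $S$ of $\R^d$ satisfying \eqref{transport} and
\[
\Lip(S)\leq C\,d^{7}\,\frac{\diam L}{\width K},\qquad \Lip(S^{-1})\leq C\,d^{7}\,\frac{\diam K}{\width L}.
\]
If $K$ and $L$ are the unit balls of two norms $V$ and $W$, then moreover
\[
(Cd^7)^{-1}\,V(x-x')\leq W\big(S(x)-S(x')\big)\leq Cd^7\,V(x-x'),\qquad\forall\,x,x'\in\R^d .
\]
\end{cor}

The last assertion is a volume-preserving counterpart of John's theorem. Some power of $d$ is necessary in both statements (Remark \ref{rem:lower}), but we do not determine the optimal exponents. For norms close to the Euclidean one the bound becomes linear in $d$, and under Caffarelli's hypotheses the dimension disappears.

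\begin{thm}\label{thm:norms}
Let $K$ and $L$ be the unit balls of two norms satisfying $\kappa^{-1}|x|\leq V(x),W(x)\leq\kappa|x|$. Then there is a $1$-homogeneous homeomorphism $S$ satisfying \eqref{transport} such that $S$ and $S^{-1}$ are $C\kappa^Cd$-Lipschitz. If in addition
\begin{equation}\label{pinch}
\kappa^{-2}\,\id\leq D^2\big(\tfrac12V^2\big),\ D^2\big(\tfrac12W^2\big)\leq\kappa^2\,\id
\end{equation}
in the sense of distributions, then $S$ and $S^{-1}$ can be taken $C\kappa^C$-Lipschitz.
\end{thm}

Equation \eqref{MA} is an instance of the Gauss image problem \cite{BLYZZ}, that is, of optimal transport on the sphere for the logarithmic cost of Oliker \cite{Oliker} (see also \cite{Kolesnikov18}). We take the existence of solutions from that theory. To prove Theorem \ref{thm:hess} we maximize a Taylor remainder of $\varphi$ jointly in the base point and the increment. This device was used by Gw\'o\'zd\'z \cite{Gwozdz} for log-concave targets, and our penalty is of the type introduced by Ishii and Lions \cite{IL}. The coercivity in \cite{Gwozdz} comes from the strict concavity of $\log\det$. It is lost here, because $\det^{1/d}$ is linear along rays, and we recover it from the homogeneity of $\varphi$.

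In Section \ref{sec-point} we construct $\varphi$ and bound it from above and below on the sphere. Section \ref{sec-Lip} contains the estimates on $D^2\varphi$ and the proofs of the results above.

\section{Pointwise bounds on $\varphi$}\label{sec-point}

In this section $K$ and $L$ are smooth convex bodies containing $0$ in their interiors.

\subsection{Construction of the map}

The cone measure of $K$ is the probability measure $\sigma_K$ on $\Sph$ with density $V^{-d}/(d|K|)$. It is the law of $X/|X|$ when $X$ is uniform on $K$. For $\omega\subset\Sph$, set $\omega^*:=\{\theta\in\Sph:\theta\cdot u\leq0\ \ \forall\,u\in\omega\}$. Consider Aleksandrov's condition
\begin{equation}\label{Alek}
\sigma_L(\omega)+\sigma_K(\omega^*)<1
\end{equation}
for every nonempty, compact, spherically convex set $\omega$ contained in an open hemisphere. We use the following case of the theorem of B\"or\"oczky, Lutwak, Yang, Zhang and Zhao \cite{BLYZZ}: \emph{if two probability measures with positive densities on $\Sph$ satisfy \eqref{Alek}, then there is a convex body $M$ containing $0$ in its interior, unique up to dilation, whose support function $h$ is such that $\nabla h/|\nabla h|$ pushes $\sigma_K$ onto $\sigma_L$.}

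\begin{lem}\label{lem:exist}
If \eqref{Alek} holds, then $\varphi=h^2/2$ is a solution of \eqref{MA}.
\end{lem}

\begin{proof}
In polar coordinates, $V^{-d}\,dx/(d|K|)$ is the product of $\sigma_K$ and $dt/t$. Since $\nabla\varphi$ is $1$-homogeneous, it pushes $V^{-d}dx/|K|$ onto $W^{-d}dy/|L|$. The set of $y$ belonging to $\partial\varphi(x)$ for two different points $x$ is negligible, hence so is its preimage under $\nabla\varphi$. Therefore
\[
|\partial\varphi(E)|=\frac{|L|}{|K|}\int_E\Big(\frac{W(\nabla\varphi)}{V}\Big)^d\,dx\qquad\text{for every Borel set }E .
\]
Thus $\varphi$ is an Alexandrov solution on $\R^d$, and by homogeneity the right-hand side of \eqref{MA} lies between two positive constants.

We now apply Caffarelli's interior theory \cite[Chapter 4]{Figallibook}. The contact set of $\varphi$ with a supporting affine function is either a point or has no extremal points. It is compact, since $\varphi$ is superlinear, so $\varphi$ is strictly convex, and consequently $C^{1,\alpha}_{\rm loc}$. The right-hand side is then locally H\"older continuous away from $0$. Hence $\varphi$ is $C^{2,\alpha}_{\rm loc}$ there, and smooth by Schauder theory.
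\end{proof}

Let $\varphi=h^2/2$ be any solution, with $h$ the support function of $M$. Its Legendre transform is $\varphi^*=(h^*)^2/2$, where $h^*$ is the support function of the polar body $M^\circ$, that is, the gauge of $M$. The map $T:=\nabla\varphi$ is a diffeomorphism of $\R^d\setminus\{0\}$ with inverse $\nabla\varphi^*$. So $\varphi^*$ solves \eqref{MA} with $K$ and $L$ exchanged, and the corresponding map \eqref{defS} is $S^{-1}$. We set
\[
H:=\max_{\Sph}h,\qquad H^*:=\max_{\Sph}h^*=\frac{1}{\min_{\Sph}h},\qquad \Lambda:=\sup_{x\neq0}\|D^2\varphi(x)\| .
\]
The function $h$ is $H$-Lipschitz, and $HH^*\geq1$. By Euler's identity,
\begin{equation}\label{Euler}
D^2\varphi(x)\,x=T(x),\qquad T(x)\cdot x=h(x)^2,\qquad x\cdot S(x)=h(x)\,h^*(S(x)).
\end{equation}
Moreover, if $u\in\Sph$ is such that $h(u)=H$, then $Hu\in M$, so that
\begin{equation}\label{linearbelow}
h(x)\geq H\,x\cdot u,\qquad\forall\,x\in\R^d .
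\end{equation}

\begin{lem}\label{lem:S}
The map $S$ is a homeomorphism of $\R^d$ satisfying \eqref{transport}. If $B_r\subset K,L\subset B_{\rho r}$, then
\begin{equation}\label{LipS}
\Lip(S)\leq\rho+2\rho^2(H^*)^2\Lambda .
\end{equation}
\end{lem}

\begin{proof}
We have already identified the inverse of $S$, and clearly $W\circ S=V$. Write $S=\ell\,T$ with $\ell:=V/W(T)$. Since $\ell$ is $0$-homogeneous and $(D^2\varphi)^{-1}T=x$,
\[
\det DS=\det\big(\ell D^2\varphi+T\otimes\nabla\ell\big)=\ell^d\det D^2\varphi\,\Big(1+\frac{\nabla\ell\cdot x}{\ell}\Big)=\frac{|L|}{|K|}.
\]
This proves \eqref{transport}. Next, for $z\in\R^d$,
\[
DS\,z=\ell\,D^2\varphi\,z+\frac{T}{W(T)}\Big(\nabla V\cdot z-\ell\,\nabla W(T)\cdot D^2\varphi\,z\Big).
\]
We have $|\nabla V|,|\nabla W|\leq1/r$ and $|T|/W(T)\leq\rho r$, so $\|DS\|\leq\rho+(1+\rho)\ell\Lambda$. Finally, \eqref{Euler} gives $|T(x)|\geq|x|/(H^*)^2$, hence $\ell\leq\rho|x|/|T(x)|\leq\rho(H^*)^2$.
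\end{proof}

It remains to verify \eqref{Alek} and to bound $HH^*$ and $\Lambda/H^2$.

\subsection{Isotropic bodies}

Let $K$ be isotropic and let $X$ be uniform on $K$. We shall use the following facts.
\begin{itemize}
\item[(a)] $B_1\subset K\subset B_{d+1}$ \cite[Theorem 4.1]{KLS}.
\item[(b)] For $u\in\Sph$ one has $\PP(X\cdot u\geq0)\geq1/e$, and the density of $X\cdot u$ is at most $1$ \cite[Lemmas 5.4 and 5.5]{LV}. In particular $\PP(X\cdot u\geq1/10)\geq1/4$.
\item[(c)] $|K|^{1/d}\geq c$. This is the slicing theorem of Klartag and Lehec \cite{KL}.
\end{itemize}
We also need the Blaschke--Santal\'o inequality \cite{Schneider}: if a convex body $E$ has its barycenter at $0$, then $|E||E^\circ|\leq|B_1|^2\leq(2\pi e/d)^d$.

\begin{lem}\label{lem:pair}
There are universal constants $d_0$ and $c_0>0$ with the following property. If $d\geq d_0$, $K$ and $L$ are isotropic, and $E\subset K$, $F\subset L$ are convex bodies with $|E|\geq|K|/10$ and $|F|\geq|L|/10$, then
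\[
\tau:=\max_{x\in E,\ y\in F}x\cdot y\ \geq\ c_0\,d .
\]
\end{lem}

\begin{proof}
Let $b$ be the barycenter of $E$. For $u\in\Sph$, the Cauchy--Schwarz inequality gives $(b\cdot u)^2\leq10\,\mathbb E(X\cdot u)^2=10$, so $|b|\leq\sqrt{10}$. By Markov's inequality, $F':=F\cap B_{\sqrt{20d}}$ has volume at least $|L|/20$. For $x\in E$ and $y\in F'$,
\[
(x-b)\cdot y\leq\tau':=\tau+\sqrt{200\,d}.
\]
Since $0$ is interior to $E-b$, this means that $\tau'>0$ and $F'\subset\tau'(E-b)^\circ$. Hence
\[
\frac{|K||L|}{200}\leq|E||F'|\leq\Big(\frac{2\pi e\,\tau'}{d}\Big)^d .
\]
By (c) we get $\tau'\geq cd$, and the result follows for $d$ large.
\end{proof}

\begin{prop}\label{prop:iso}
If $K$ and $L$ are isotropic and $d\geq d_0$, then \eqref{Alek} holds, and every solution satisfies $HH^*\leq Cd$.
\end{prop}

\begin{proof}
Both $\omega$ and $\omega^*$ lie in closed hemispheres. By (b), each term in \eqref{Alek} is therefore at most $1-1/e$. If their sum were at least $1$, both would be at least $1/e$. Applying Lemma \ref{lem:pair} to the intersections of $K$ and $L$ with the cones over $\omega^*$ and $\omega$, we would get $0\geq c_0d$. So \eqref{Alek} holds.

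Let $X$ be uniform on $K$, so that $Y:=S(X)$ is uniform on $L$. Define $t,t^*>0$ by
\[
\PP(h(X)\leq t)=\PP(h^*(Y)\leq t^*)=\tfrac1{10}.
\]
We have $x\cdot y\leq h(x)h^*(y)$ for all $x,y$. Thus Lemma \ref{lem:pair}, applied to $K\cap\{h\leq t\}$ and $L\cap\{h^*\leq t^*\}$, gives
\begin{equation}\label{ttstar}
t\,t^*\geq c_0d .
\end{equation}
Now consider the three events
\[
\{h(X)\geq H/10\},\qquad\{h^*(Y)\geq t^*\},\qquad\{|X||Y|\leq10\,d\}.
\]
The first has probability at least $1/4$, by \eqref{linearbelow} and (b). The other two have probability at least $9/10$, the last one because $\mathbb E|X||Y|\leq d$. So the three events intersect, and the identity $h(X)h^*(Y)=X\cdot Y$ yields $Ht^*\leq100\,d$. Symmetrically, $H^*t\leq100\,d$. We multiply these two inequalities and use \eqref{ttstar}.
\end{proof}

\subsection{A variant for norms}

For symmetric bodies at bounded distance from the ball, a volume comparison gives a dimension-free bound.

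\begin{prop}\label{prop:sym}
If $K$ and $L$ are origin-symmetric and $B_{1/\kappa}\subset K,L\subset B_\kappa$, then \eqref{MA} has a solution with $HH^*\leq64\,\kappa^{12}$.
\end{prop}

\begin{proof}
The cone measures are even and have positive densities. Hence $\sigma_L(\omega)<1/2$ and $\sigma_K(\omega^*)\leq1/2$, which gives \eqref{Alek}. By uniqueness, $-M$ is a dilate of $M$, so $M=-M$.

Let $u$ be as in \eqref{linearbelow}, and let $E\subset K$ be the ball of radius $1/(4\kappa)$ centered at $3u/(4\kappa)$. On $E$ we have $h\geq H/(2\kappa)$ and $x\cdot S(x)\leq\kappa^2$. By \eqref{Euler}, it follows that $S(E)\subset(2\kappa^3/H)\,M$. On the other hand,
\[
|S(E)|=\frac{|L|}{|K|}|E|\geq(4\kappa^3)^{-d}|B_1| .
\]
Therefore $H\leq8\kappa^6(|M|/|B_1|)^{1/d}$. In the same way $H^*\leq8\kappa^6(|M^\circ|/|B_1|)^{1/d}$, and the Blaschke--Santal\'o inequality concludes the proof.
\end{proof}

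\section{Bounding the Lipschitz constant of $S$}\label{sec-Lip}

Equation \eqref{MA} is invariant when $\varphi$ is multiplied by a positive constant, and so are $S$, $HH^*$ and $\Lambda/H^2$. In the next two subsections we normalize $H=1$, so that
\begin{equation}\label{normal}
h(x)\leq|x|,\qquad|\nabla h|\leq1 .
\end{equation}

\subsection{The case of bounded curvature}

Under \eqref{pinch} we can use the pointwise computation of \cite[Section 3.1]{CFS}. There it is only formal, since the maximum need not be attained. Here the maximum exists because $D^2\varphi$ is $0$-homogeneous.

\begin{prop}\label{prop:curv}
Let $V$ and $W$ be norms that are smooth away from $0$ and satisfy \eqref{pinch}. Then every solution satisfies $\Lambda\leq48\,\kappa^8(HH^*)^4H^2$.
\end{prop}

\begin{proof}
Choose $x,e\in\Sph$ with $D^2\varphi(x)e=\Lambda e$, and set $y:=\nabla\varphi(x)$, so that $|y|\leq1$. At $x$ we have $\nabla\varphi_{ee}=0$ and $D^2\varphi_{ee}\leq0$. Take the $d$-th root of \eqref{MA} and differentiate twice in the direction $e$. As $\det^{1/d}$ is concave and nondecreasing on positive matrices,
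\[
0\geq\frac{W_{ee}\Lambda^2}{V}-\frac{2W_eV_e\Lambda}{V^2}-\frac{WV_{ee}}{V^2}+\frac{2WV_e^2}{V^3},
\]
where $V$ is evaluated at $x$ and $W$ at $y$. By \eqref{pinch} and homogeneity, $V\geq1/\kappa$, $W\leq\kappa$, $|\nabla V|,|\nabla W|\leq\kappa$ and $V_{ee}\leq\kappa^3$. Hence
\begin{equation}\label{curv1}
W_{ee}\Lambda^2\leq2\kappa^3\Lambda+\kappa^5 .
\end{equation}

The Hessian of $W$ vanishes in the direction $y$, so we must show that $e$ is far from that direction. Write $e=\xi+sy$ with $\nabla W(y)\cdot\xi=0$. Then
\[
W_{ee}=W_{\xi\xi}=\frac{(\tfrac12W^2)_{\xi\xi}}{W}\geq\kappa^{-3}|\xi|^2 .
\]
Set $\theta:=(H^*)^{-2}\leq1$. By \eqref{Euler}, $y\cdot x\geq\theta$ and $\Lambda\,e\cdot x=e\cdot y$. Taking the scalar product of $e=\xi+sy$ with $x$, we get $\theta|s|\leq|\xi|+1/\Lambda$. Since $1\leq|\xi|+|s|$, it follows that $\theta\leq2|\xi|+1/\Lambda$. So either $\Lambda\leq2/\theta$, or $\Lambda\geq2$ and $|\xi|\geq\theta/4$. In the second case \eqref{curv1} gives $\Lambda\leq48\,\kappa^8\theta^{-2}$.
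\end{proof}

\subsection{Using finite increments: proof of Theorem \ref{thm:hess}}

For general bodies, $W_{ee}$ may vanish and $V_{ee}$ is unbounded, so the previous computation gives nothing. We replace second derivatives by the Taylor remainder
\[
\mathcal D(x,z):=\varphi(x+z)-\varphi(x)-\nabla\varphi(x)\cdot z .
\]
Dilating $K$ only changes the constant factor in \eqref{MA}, so we may assume $B_1\subset K\subset B_\rho$. Then $V$ is $1$-Lipschitz. If $h(x)=1$, then $|x|\geq1$ by \eqref{normal}, hence $V(x)\geq1/\rho$ and
\begin{equation}\label{sourcebound}
\frac{|\nabla V(x)\cdot z|}{V(x)}\leq\rho|z|,\qquad\frac{V(x+z)}{V(x)}\leq1+\rho|z| .
\end{equation}
For such $x$ and for $|z|\leq1$ we also have
\begin{equation}\label{trivial}
\mathcal D(x,z)=\tfrac12\big(h(x+z)-1\big)^2+\big(h(x+z)-1-\nabla h(x)\cdot z\big)\leq3|z| .
\end{equation}
Define
\[
t_1:=\frac1{200\,d\rho},\qquad t_0:=\frac{t_1}{16},\qquad\omega(t):=t^2\Big(1-\sqrt{t/t_1}\Big),
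\]
\[
m:=\sup\Big\{\frac{\mathcal D(x,z)}{\omega(|z|)}\ :\ h(x)=1,\ 0<|z|\leq t_0\Big\}.
\]
All the points $x+z$ involved stay away from the origin. As $z\to0$, uniformly on $\{h=1\}$,
\[
\mathcal D(x,z)=\tfrac12D^2\varphi(x)z\cdot z+O(|z|^3).
\]
So the upper limit of the quotient as $z\to0$ is at most $\Lambda/2$. At a point and in a direction realizing $\Lambda$, the quotient equals
\[
\frac{\Lambda/2+O(|z|)}{1-\sqrt{|z|/t_1}},
\]
which exceeds $\Lambda/2$ for small $z\neq0$. Therefore $m>\Lambda/2$, and the supremum is attained at some pair $(\bar x,\bar z)$ with $t:=|\bar z|\in(0,t_0]$. We distinguish two cases.

\smallskip
\noindent$\bullet$ \textbf{First case: $t=t_0$.} Since $\omega(t_0)=\frac34t_0^2$, \eqref{trivial} gives $m\leq4/t_0$. Hence $\Lambda\leq8/t_0=C\,d\rho$. As $\max_{\Sph}\varphi=1/2$, this is the desired estimate.

\smallskip
\noindent$\bullet$ \textbf{Second case: $t<t_0$.} We show that this is impossible. Set
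\[
\eps:=\sqrt{t/t_1}\in\big(0,\tfrac14\big),\qquad x':=\bar x+\bar z,
\]
\[
y:=\nabla\varphi(\bar x),\qquad y':=\nabla\varphi(x'),\qquad A:=D^2\varphi(\bar x),\qquad A':=D^2\varphi(x').
\]
By homogeneity, for $(x,z)$ near $(\bar x,\bar z)$,
\begin{equation}\label{touch}
\mathcal D(x,z)\leq m\,h(x)^2\,\omega\Big(\frac{|z|}{h(x)}\Big)=m\Big(|z|^2-t_1^{-1/2}|z|^{5/2}\big(2\varphi(x)\big)^{-1/4}\Big),
\end{equation}
with equality at $(\bar x,\bar z)$. We first vary $z$ with $x=\bar x$ fixed. This gives
\begin{equation}\label{optz}
(y'-y)\cdot\bar z=m\,t\,\omega'(t)=mt^2\big(2-\tfrac52\eps\big),\qquad
A'\bar z\cdot\bar z\leq m\,t^2\omega''(t)=mt^2\big(2-\tfrac{15}4\eps\big).
\end{equation}
Next we vary $x$ with $z=\bar z$ fixed. The right-hand side of \eqref{touch} is then a concave function of $\varphi(x)$, whose derivative at $\varphi(\bar x)=1/2$ is $\mu:=\frac12m\eps t^2$. Hence
\begin{equation}\label{optx}
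A\bar z=y'-(1+\mu)y,\qquad A'\leq(1+\mu)A+\partial_{\bar z}D^2\varphi(\bar x).
\end{equation}

Let $0<\lambda_1\leq\dots\leq\lambda_d$ be the eigenvalues of $A^{-1/2}A'A^{-1/2}$, and let $g$ be their geometric mean. The equation will force these numbers to be almost equal, while the penalty and the homogeneity will force them apart.

\smallskip
\emph{The eigenvalues are almost equal.} Set $w:=W(y')/W(y)$. Take the trace of the inequality in \eqref{optx} against $A^{-1}$, and use the logarithmic derivative of \eqref{MA} in the direction $\bar z$. We obtain
\[
\frac1d\sum_{i=1}^d\lambda_i\leq1+\mu+\frac{\nabla W(y)\cdot A\bar z}{W(y)}-\frac{\nabla V(\bar x)\cdot\bar z}{V(\bar x)}.
\]
Since $W$ is convex and $1$-homogeneous, $\nabla W(y)\cdot y=W(y)$ and $\nabla W(y)\cdot y'\leq W(y')$. This is the only information on $L$ that we use. By the first relation in \eqref{optx},
\[
\frac{\nabla W(y)\cdot A\bar z}{W(y)}\leq w-(1+\mu).
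\]
The terms in $\mu$ cancel, and \eqref{sourcebound} yields
\[
\frac1d\sum_{i=1}^d\lambda_i\leq w+\rho t .
\]
On the other hand, \eqref{MA} at the points $\bar x$ and $x'$ gives
\[
w=g\,\frac{V(x')}{V(\bar x)}\leq g\,(1+\rho t).
\]
Apply the arithmetic-geometric mean inequality after replacing both $\lambda_1$ and $\lambda_d$ by $\sqrt{\lambda_1\lambda_d}$. Since $g\leq\lambda_d$, we find
\[
\big(\sqrt{\lambda_d}-\sqrt{\lambda_1}\big)^2\leq\sum_{i=1}^d\lambda_i-dg\leq d\rho t\,(1+\lambda_d),
\]
that is,
\begin{equation}\label{close}
\Big(1-\sqrt{\lambda_1/\lambda_d}\Big)^2\leq d\rho t\,\Big(1+\frac1{\lambda_d}\Big).
\end{equation}

\smallskip
\emph{The eigenvalues are far apart.} We first test with the vector $\bar z$. By \eqref{optx}, \eqref{optz} and the bounds $|y|\leq1$, $t\leq1/2$,
\[
A\bar z\cdot\bar z=(y'-y)\cdot\bar z-\mu\,y\cdot\bar z\geq mt^2\big(2-\tfrac{11}4\eps\big).
\]
Therefore
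\[
\lambda_1\leq\frac{A'\bar z\cdot\bar z}{A\bar z\cdot\bar z}\leq\frac{2-\frac{15}4\eps}{2-\frac{11}4\eps}\leq1-\frac\eps2,
\qquad\text{so}\qquad\sqrt{\lambda_1}\leq1-\frac\eps4 .
\]
We now test with the radial vector $\bar x$. By \eqref{Euler}, $A\bar x\cdot\bar x=1$. Also $A'\geq\nabla h(x')\otimes\nabla h(x')$, because $h$ is convex, and
\[
\nabla h(x')\cdot\bar x=h(x')-\nabla h(x')\cdot\bar z\geq1-2t .
\]
Since $2t=2t_1\eps^2\leq\eps/8$, we conclude that
\[
\sqrt{\lambda_d}\geq1-\frac\eps8 .
\]
In particular $1/\lambda_d\leq2$ and $\sqrt{\lambda_1/\lambda_d}\leq1-\eps/8$. Inserting these bounds in \eqref{close}, we get
\[
\frac{\eps^2}{64}\leq3\,d\rho\,t=3\,d\rho\,t_1\eps^2=\frac{3\,\eps^2}{200},
\]
which is false. So only the first case occurs, and Theorem \ref{thm:hess} is proved. \qed

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:norms}}

Let $K$ and $L$ be smooth, with $B_r\subset K,L\subset B_{\rho r}$, and let $\varphi$ be a solution. We apply Theorem \ref{thm:hess} and \eqref{LipS} both to $\varphi$ and to $\varphi^*$. This gives
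\begin{equation}\label{master}
\Lip(S),\ \Lip(S^{-1})\leq C\,d\,\rho^3\,(HH^*)^2 .
\end{equation}

Smoothness is removed by approximation. Suppose that $K_j\to K$ and $L_j\to L$ in the Hausdorff distance, and that the corresponding homogeneous maps $S_j$ satisfy \eqref{transport} and are uniformly bi-Lipschitz. By the Arzel\`a--Ascoli theorem, along a subsequence $S_j$ and $S_j^{-1}$ converge locally uniformly to a homeomorphism $S$ and its inverse, with the same Lipschitz bounds. The identities $W_j\circ S_j=V_j$ and
\[
\int\psi(S_j(x))\,dx=\frac{|K_j|}{|L_j|}\int\psi(y)\,dy,\qquad\psi\in C_c(\R^d),
\]
pass to the limit. Hence $S$ satisfies \eqref{transport}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
An isotropic body is a limit of smooth convex bodies. These can be made isotropic by affine maps tending to the identity, so we may assume that $K$ and $L$ are smooth.

If $d\geq d_0$, then Proposition \ref{prop:iso} and Lemma \ref{lem:exist} provide a solution with $HH^*\leq Cd$. By (a) we can take $\rho=d+1$ in \eqref{master}, which gives the bound $Cd^6$.

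The finitely many dimensions $d<d_0$ are covered by Moser's argument \cite{Moser}. By (a), the densities $f_0,f_1$ of $\sigma_K,\sigma_L$ are Lipschitz and bounded above and below, with constants depending only on $d_0$. Solve $\Delta v=f_0-f_1$ on $\Sph$ with $v$ of zero mean. Schauder estimates bound $v$ in $C^2$. The vector field $\nabla v/((1-s)f_0+sf_1)$, $s\in[0,1]$, is thus uniformly Lipschitz, and its flow at time $1$ is a bi-Lipschitz map $\Theta$ sending $\sigma_K$ to $\sigma_L$. Then
\[
S(x):=V(x)\,\frac{\Theta(x/|x|)}{W(\Theta(x/|x|))}
\]
satisfies \eqref{transport} and is bi-Lipschitz with a constant depending only on $d_0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Write $K=x_K+P_K\widetilde K$ and $L=x_L+P_L\widetilde L$, where $\widetilde K,\widetilde L$ are isotropic and $P_K,P_L$ are positive definite. Let $\widetilde S$ be the map of Theorem \ref{thm:main} for $\widetilde K$ and $\widetilde L$, and set
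\[
S(x):=x_L+P_L\widetilde S\big(P_K^{-1}(x-x_K)\big).
\]
By (a), $2\|P_L\|\leq\diam L$ and $\|P_K^{-1}\|\leq2(d+1)/\width K$. This bounds $\Lip(S)$, and the bound for $S^{-1}$ is symmetric. The last assertion is invariant under linear maps, and for isotropic bodies it follows from Theorem \ref{thm:main} and $|x|/(d+1)\leq V(x),W(x)\leq|x|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:norms}]
Replace $V(x)^2$ by the average of $V(Ox)^2$ against a smooth probability density on $SO(d)$ concentrated near the identity, and do the same for $W$. This produces norms that are smooth away from $0$ and satisfy the same hypotheses. For these norms, Proposition \ref{prop:sym} gives a solution with $HH^*\leq64\,\kappa^{12}$. The first assertion follows from \eqref{master} with $\rho=\kappa^2$. Under \eqref{pinch}, we use Proposition \ref{prop:curv} in place of Theorem \ref{thm:hess}, for both $\varphi$ and $\varphi^*$, and conclude by \eqref{LipS}.
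\end{proof}

\begin{rem}\label{rem:lower}
Let $S$ be any homeomorphism from the isotropic cube $[-\sqrt3,\sqrt3]^d$ onto the isotropic ball $B_{\sqrt{d+2}}$. The point $S^{-1}(0)$ is within distance $\sqrt3$ of the boundary of the cube, so $\Lip(S)\geq\sqrt{(d+2)/3}$. The optimal exponent in Theorem \ref{thm:main} thus lies between $1/2$ and $6$.

Similarly, by Rademacher's theorem, the distortion of a bi-Lipschitz map between two normed spaces is at least their Banach--Mazur distance, which can be as large as $cd$ \cite{Gluskin}. So the best distortion of a map satisfying \eqref{transport}, for the worst pair of $d$-dimensional norms, lies between $cd$ and $Cd^{14}$. We do not know whether the volume constraint increases its order of magnitude.
\end{rem}

\end{document}
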